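# CHARACTER DEGREES AND CHAINS ABOVE SYLOW NORMALIZERS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Fix a prime $p$, let $G$ be a finite group, and write $n_p(G)$ for the number of irreducible characters of $G$ whose degrees are divisible by $p$. When this number is small, a Sylow $p$-subgroup $P$ of $G$ tends to be close to normal. By the Itô–Michler theorem, $n_p(G)=0$ exactly when $P$ is normal and abelian. (For solvable groups this is Itô's theorem, Corollary 12.34 of **[4]**.) The groups with $n_p(G)=1$ were studied by D. Goldstein, R. Guralnick, M. Lewis, A. Moretó, G. Navarro and P. H. Tiep **[2]**. In such a group, either $P$ is normal or $\mathbf N_G(P)$ is a maximal subgroup.

To measure the distance of $P$ from normality, let $c_p(G)$ be the largest integer $c$ for which there is a chain of subgroups
$$\mathbf N_G(P)=H_0<H_1<\cdots<H_c=G .$$
The results just quoted say that $c_p(G)\le n_p(G)$ if $n_p(G)\le 1$. Moretó has conjectured that this inequality holds for all finite groups. (See Conjecture 4.4 of **[8]**.) We show that the conjecture is false, and that it fails in the first case not covered by **[2]**.

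**THEOREM A.** *There is a solvable group $G$ of order $1344$ such that $n_3(G)=2$ and $c_3(G)\ge 3$.*

This raises the question of whether $n_p(G)$ places any restriction on $c_p(G)$. Most of the paper is devoted to showing that, for solvable groups, the conjectured inequality has only finitely many exceptions for each value of $n_p(G)$.

**THEOREM B.** *There is a function $f$, not depending on $p$, such that if $G$ is solvable and $c_p(G)>n_p(G)$, then $|G|\le f(n_p(G))$. In particular, $c_p(G)$ is bounded in terms of $n_p(G)$ for all solvable groups $G$ and all primes $p$.*

The number $n_p(G)$ does not by itself bound $|G|$, or even the number of Sylow $p$-subgroups. For instance, the affine group of a field of order $q\equiv1 \pmod p$ has just one nonlinear irreducible character. Theorem B comes from a dichotomy, whose first alternative easily implies the conjectured inequality.

**THEOREM C.** *Let $G$ be solvable. Then either $G/\mathbf C_G(V)$ has a normal Sylow $p$-subgroup for every chief factor $V$ of order prime to $p$, or else $|G|$ is bounded in terms of $n_p(G)$ alone.*

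The first alternative holds whenever $G$ has Fitting height at most $2$. The group of Theorem A has Fitting height $3$.

To explain what is behind these results, we use the notation of I. M. Isaacs and G. Knutson **[6]**. For $N\triangleleft G$, the set ${\rm Irr}(G|N)$ consists of the irreducible characters of $G$ that do not have $N$ in their kernels, and ${\rm cd}(G|N)$ is the set of their degrees. If $p$ divides no member of ${\rm cd}(G|N)$, then $n_p(G)=n_p(G/N)$. Nevertheless, $c_p(G)$ can be larger than $c_p(G/N)$, and we shall see in Section 2 that the difference can be arbitrarily large. To prove Theorem C we must therefore control such subgroups $N$.

**THEOREM D.** *Let $N\triangleleft G$, where $G$ is solvable and $G/N$ does not have a normal Sylow $p$-subgroup. Suppose that $p$ divides no member of ${\rm cd}(G|N)$. Then $N$ has an abelian normal Sylow $p$-subgroup $O$, and $N/O$ is nilpotent, of class bounded in terms of $|G:N|$.*

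The earlier work closest to Theorem D is Isaacs' study **[5]** of coprime actions that fix all nonlinear irreducible characters. The groups of units of skew polynomial rings that we use for Theorem A are also not new: see **[5]** and the paper of J. Riedl **[9]**. We prove the few facts about them that we need.

The proof of Theorem D depends on results of D. Gluck and T. Wolf and on a theorem of G. Higman. The function $f$ that results from our arguments grows very rapidly. We do not know whether $c_p(G)$ is bounded in terms of $n_p(G)$ for nonsolvable groups.

## 2. The examples.

In this section we construct a group for each odd prime. The smallest of these establishes Theorem A.

**(2.1) THEOREM.** *Let $p$ be odd, let $q=2^p$, and let $e$ be the order of $2$ modulo $p$. There is a solvable group $G$ of order $q^{p-1}(q-1)p$, with a normal subgroup $F$ of order $q^{p-1}$, such that the following hold, where $P\in{\rm Syl}_p(G)$.*

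(a) *No member of ${\rm cd}(G|F)$ is divisible by $p$.*

(b) *$n_p(G)=(q-2)/p$.*

(c) *$\mathbf N_G(P)\subseteq FP<G$, and there is a chain of length $(p-1)^2/e$ from $\mathbf N_G(P)$ to $FP$.*

**Proof.** Let $E$ be the field of order $q$. Let $R$ be the ring of all expressions $a_0+a_1z+\cdots+a_{p-1}z^{p-1}$ with $a_i\in E$, where
$$za=a^2z\quad(a\in E)\qquad\text{and}\qquad z^p=0 .$$
Let $X$ be the group of units of $R$. Write $F_i=1+z^iR$ for $1\le i\le p$, and put $F=F_1$, so that $X=F\rtimes E^\times$. Squaring all coefficients defines an automorphism $\sigma$ of $R$ of order $p$. We set $P=\langle\sigma\rangle$ and $G=X\rtimes P$. Since $q-1\equiv1\pmod p$, the order of $X$ is prime to $p$.

For $1\le i<p$, the factor $F_i/F_{i+1}$ is central in $F/F_{i+1}$ and can be identified with the additive group of $E$. An element $c\in E^\times$ acts on it as multiplication by $c^{2^i-1}$. Because $2^i-1$ is prime to $2^p-1$, the group $E^\times$ permutes the nonidentity elements of this factor regularly. Thus $X$ is a Frobenius group with kernel $F$. Its classes outside $F$ are the $q-2$ cosets $cF$ with $c\ne1$, and $\sigma$ fixes none of these.

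We claim that $\sigma$ fixes every class of $X$ contained in $F$. Let $1\ne x\in F$. After conjugating by an element of $E^\times$, we can suppose that $x=1+z^i+\cdots$, where the dots denote terms of higher degree. If $y=1+bz^j$ with $j\ge1$, then
$$y^{-1}xy-x=y^{-1}(xy-yx)=(b^{2^i}+b)z^{i+j}+\cdots .$$
The additive map $b\mapsto b^{2^i}+b$ has kernel $\{0,1\}$, and so its image is the set of elements of trace $0$. Also, $1$ has trace $1$ since $p$ is odd. We can therefore make the coefficient of $z^{i+j}$ equal to $0$ or $1$ without changing any earlier coefficient. Doing this for $j=1,2,\ldots$, we reach a conjugate of $x$ fixed by $\sigma$, and this proves the claim.

By Brauer's permutation lemma (Theorem 6.32 of **[4]**), $\sigma$ moves exactly $q-2$ irreducible characters of $X$. These must be the nonprincipal linear characters of $X/F$, and they induce $(q-2)/p$ irreducible characters of $G$ of degree $p$. Every other irreducible character of $G$ restricts irreducibly to the $p'$-group $X$. This proves (a) and (b).

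Now $\mathbf N_G(P)=C\times P$, where $C\subseteq F$ is the group of units whose coefficients all lie in $\{0,1\}$. By the normal basis theorem, $F_i/F_{i+1}$ is the regular module for $P$ over the field of order $2$. Its quotient by the fixed submodule $\{0,1\}$ thus has composition length $(p-1)/e$.

Suppose that $U/F_{i+1}$ is a submodule of $F_i/F_{i+1}$ containing the fixed submodule. Then $U$ is normalized by $CP$, and $CPU$ is a subgroup with $CPU\cap F_i=U$. We obtain a chain of length $(p-1)/e$ from $CPF_{i+1}$ to $CPF_i$. Joining these $p-1$ chains, we have (c). ∎

**Proof of Theorem A.** Take $p=3$ in Theorem 2.1. Then $|G|=64\cdot7\cdot3=1344$ and $n_3(G)=2$. The subgroups
$$\mathbf N_G(P)<\mathbf N_G(P)F_2<FP<G$$
have orders $12$, $48$, $192$ and $1344$, and so $c_3(G)\ge3$. ∎

In general, $FP/F$ is its own normalizer in $G/F$, and so (c) gives
$$c_p(G)\ge c_p(G/F)+(p-1)^2/e\ge c_p(G/F)+p-1,$$
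although $n_p(G)=n_p(G/F)$.

## 3. Normal subgroups that contribute no characters.

Our object here is to prove Theorem D. We begin by stating the two results of Gluck and Wolf that are needed. They originate in **[1]**, and we quote them from **[7]**. The first is a case of Theorem 12.9 there.

**(3.1) THEOREM.** *Let $N\triangleleft G$ with $G$ solvable, and let $\theta\in{\rm Irr}(N)$. If every irreducible character of $G$ lying over $\theta$ has degree prime to $p$, then $G/N$ has abelian Sylow $p$-subgroups.*

The second combines Theorems 9.3 and 10.5 of **[7]**.

**(3.2) THEOREM.** *Let $K=\mathbf O^{p'}(K)$ be a nontrivial solvable group, and let $V$ be a finite faithful irreducible $K$-module of characteristic different from $p$. Suppose that all orbits of $K$ on $V$ have size prime to $p$. Then one of the following holds.*

(a) *$K$ has a cyclic normal $p$-complement.*

(b) *$p=3$, and $V$ is the direct sum of eight subspaces on which $K$ induces the permutation group $A\Gamma L(1,8)$. The kernel of this permutation action is transitive on the nonzero vectors of each summand.*

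The remaining configurations in the cited theorems have characteristic $p$. (In the imprimitive ones, $p=2$ and the nonzero vectors of a summand form an orbit of a normal subgroup. That orbit has odd size, and so the characteristic is $2$.)

We also need an elementary consequence of the orthogonality relations.

**(3.3) LEMMA.** *Let $P$ act via automorphisms on $X$, let $N\triangleleft X$, and suppose that $P$ fixes every member of ${\rm Irr}(X|N)$. If the class of $x\in X$ is not $P$-invariant, then $x$ is conjugate in $X$ to every element of $xN$.*

**Proof.** Choose $\sigma\in P$ such that $x^\sigma$ is not conjugate to $x$. For $u\in N$, consider the sum
$$\sum_{\xi\in{\rm Irr}(X)}\bigl(\xi(x)-\xi(x^\sigma)\bigr)\overline{\xi(xu)} .$$
The members of ${\rm Irr}(X|N)$ contribute nothing, and so the sum does not depend on $u$. By the second orthogonality relation, it is positive if and only if $xu$ is conjugate to $x$. This is the case for $u=1$, and hence for all $u$. ∎

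**Proof of Theorem D.** All irreducible characters of $N$ have degree prime to $p$, and so $O$ exists by Itô's theorem. The hypotheses pass to $G/O$, and we can therefore assume that $N$ is a nontrivial $p'$-group.

Let $P\in{\rm Syl}_p(G)$ and $L=\mathbf O^{p'}(G)$. By Theorem 3.1, applied to a nonprincipal character of $N$, the group $P$ is abelian. Hence $G$ has $p$-length $1$, and $L=XP$, where $X$ is a normal $p$-complement of $L$. Also $X=[X,P]$, and so $P$ has no nontrivial fixed points on $X/X'$.

We show first that $N\subseteq X$. In $\overline G=G/(N\cap L)$, the direct product $\overline N\times\overline L$ is normal. The group $\overline L\cong LN/N$ has more than one Sylow $p$-subgroup, and so it has an irreducible character $\psi$ of degree divisible by $p$. If $\overline N$ had a nonprincipal irreducible character $\theta$, an irreducible character of $G$ lying over $\theta\times\psi$ would contradict the hypothesis. Thus $N\subseteq L$, and so $N\subseteq X$.

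Since $L\triangleleft G$, all members of ${\rm Irr}(L|N)$ have degree prime to $p$. It follows that $P$ fixes every member of ${\rm Irr}(X|N)$, and Lemma 3.3 applies to every element $x\in X-X'$. Such an element is not conjugate to $1$, and so it does not lie in $N$. Therefore $N\subseteq X'$.

Let $V=Y/Z$ be a chief factor of $L$ with $Y\subseteq N$, and let $r$ be the prime dividing $|V|$. We have the following.

$(*)$ *If $x\in X-X'$ has order prime to $r$, then $\mathbf C_V(x)=1$.*

Indeed, if $1\ne v\in\mathbf C_V(x)$, then in $X/Z$ the image of $x$ and its product with $v$ have different orders. By Lemma 3.3, however, they are conjugate.

We claim that $X$ induces a cyclic group on $V$. Let $K=L/\mathbf C_L(V)$, which we may suppose is nontrivial. The orbits of $K$ on ${\rm Irr}(V)$ have size prime to $p$ by Clifford's theorem. Thus Theorem 3.2 applies to this module, and it suffices to eliminate case (b).

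In that case, let $\lambda$ be a nonzero vector in one summand $W$. Its orbit has size $8(|W|-1)$, which is not divisible by $3$, and hence $r\ne7$. By the transitivity in (b), the stabilizer of $\lambda$ maps onto a point stabilizer in $A\Gamma L(1,8)$. It therefore maps onto the nonabelian quotient of $A\Gamma L(1,8)$ of order $21$. Choose a $7$-element $x\in L$ that fixes $\lambda$ and has nontrivial image in this quotient. The image of $X$ has order $7$, and so $x\in X-X'$. Since $x$ fixes $\lambda$, we have $\mathbf C_V(x)>1$, contrary to $(*)$. This proves the claim.

It follows that $X'$ centralizes all chief factors of $L$ within $N$. As $N\subseteq X'$, we conclude that $N$ is nilpotent.

Let $S$ be a Sylow $r$-subgroup of $N$. Let $C$ be the intersection of the centralizers in $X$ of the chief factors of $L$ within $S$, so that $X'\subseteq C$.

Suppose that $C=X$. On the dual of each of these factors, $L$ induces a $p$-group whose orbits have size prime to $p$, and so $L$ acts trivially. By coprimeness, all Sylow $p$-subgroups of $L$ then centralize $S$. These generate $L$, and hence $S$ is abelian.

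Suppose finally that $C<X$. The cyclic group induced by $X$ on each factor is normal in an irreducible linear group of characteristic $r$, and so $X/C$ is an $r'$-group. Choose a prime $s$ and an $s$-element $x\in X$ whose image in $X/C$ has order $s$. Then $x^s$ centralizes $S$ by coprimeness, while $\mathbf C_S(x)=1$ by $(*)$. Higman's theorem **[3]** says that a nilpotent group having a fixed-point-free automorphism of prime order $s$ has class bounded in terms of $s$. Since $N\subseteq C$, the prime $s$ divides $|G:N|$, and the result follows. ∎

## 4. Bounding the order from a factor group.

We show next that if some small factor group of $G$ has more than one Sylow $p$-subgroup, then $n_p(G)$ controls the order of $G$. Abelian normal subgroups are handled by a direct count.

**(4.1) LEMMA.** *Let $G$ be a solvable group without a normal Sylow $p$-subgroup. Let $A\triangleleft G$ be abelian, and write $i=|G:A|$ and $n=n_p(G)$. Then $|A|$ is bounded in terms of $i$ and $n$. If $A$ can be generated by $t\ge1$ elements, then $|A|\le ni(2i^2)^t$.*

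**Proof.** Call a member of the group $\widehat A={\rm Irr}(A)$ *marked* if it lies under an irreducible character of $G$ of degree divisible by $p$. There are at most $ni$ marked characters. They include every character that is fixed by no Sylow $p$-subgroup of $G$. Let $P\in{\rm Syl}_p(G)$, and let $j$ be the index in $\widehat A$ of the subgroup fixed by $P$.

If $PA\triangleleft G$, then all Sylow $p$-subgroups fix the same characters. In this case $j\ge2$, since otherwise $P$ would be normal in $PA$, and hence in $G$. If $j\ge2i$, then the Sylow $p$-subgroups of $G/A$, of which there are at most $i$, together fix at most half of $\widehat A$. In each of these cases at least half of the characters are marked, and so $|A|\le 2ni$, as wanted.

We can now assume that $j<2i$ and that $L/A=\mathbf O^{p'}(G/A)$ has more than one Sylow $p$-subgroup. Choose $\psi\in{\rm Irr}(L/A)$ of degree divisible by $p$. Let $B$ be the subgroup of $\widehat A$ consisting of the characters that extend to $L$. The product of such an extension with $\psi$ is irreducible and $L\triangleleft G$, and so every member of $B$ is marked. Thus $|A|\le ni\,|\widehat A:B|$.

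Let $B_0$ be the group of $L$-invariant members of $\widehat A$. It is the intersection of at most $i$ subgroups of index $j$. Hence $\widehat A/B_0$ has order at most $j^i$ and exponent dividing $j$. Also, $B$ is the kernel of the transgression homomorphism $B_0\to H^2(L/A,\mathbb C^\times)$. This cohomology group has exponent dividing $i$, and its order is bounded in terms of $i$. It follows that $|\widehat A:B|$ is bounded in terms of $i$ and that the exponent of $\widehat A/B$ is at most $2i^2$. Both assertions are now immediate. ∎

**(4.2) THEOREM.** *Let $M\triangleleft G$, where $G$ is solvable and $G/M$ does not have a normal Sylow $p$-subgroup. Then $|G|$ is bounded in terms of $|G:M|$ and $n_p(G)$.*

**Proof.** Write $n=n_p(G)$, and consider the factors below $M$ in a chief series of $G$ through $M$. For at most $n$ of these factors $Y/Z$ does ${\rm Irr}(G/Z\,|\,Y/Z)$ contain a character of degree divisible by $p$, because these sets of characters are disjoint.

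By combining consecutive factors of the other kind, we obtain a series
$$M=M_0\supseteq M_1\supseteq\cdots\supseteq M_k=1$$
of normal subgroups of $G$, with $k\le2n+1$. For each $j$, either $M_j/M_{j+1}$ is abelian, or $p$ divides no member of ${\rm cd}(G/M_{j+1}\,|\,M_j/M_{j+1})$.

By Theorem D, the derived length of $M_j/M_{j+1}$ is bounded in terms of $|G:M_j|$ in both cases. We apply Lemma 4.1 to the successive factors of its derived series, working in the corresponding factor groups of $G$. This bounds $|G:M_{j+1}|$ in terms of $|G:M_j|$ and $n$. After at most $2n+1$ such steps, we have a bound for $|G|$. ∎

## 5. Linear groups.

To use Theorem 4.2, we must find a suitable factor group of bounded order. It will be the group induced on a chief factor. In this section we work under the following assumptions, and *bounded* means bounded in terms of $n$ alone.

**(5.1) HYPOTHESIS.** *The group $K$ is solvable and has no normal Sylow $p$-subgroup, but $K/\mathbf C_K(W)$ has a normal Sylow $p$-subgroup for every chief factor $W$ of $K$ of order prime to $p$. Also, $n_p(K)\le n$, and $V$ is a finite faithful irreducible $K$-module of characteristic different from $p$ on which at most $n$ orbits have size divisible by $p$.*

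We say that a vector is *moved* if it is fixed by no Sylow $p$-subgroup of $K$. Thus the moved vectors fall into at most $n$ orbits.

**(5.2) LEMMA.** *Assume Hypothesis 5.1, and suppose that $V=V_1\oplus\cdots\oplus V_t$, where the $V_i$ are nonzero subspaces permuted by $K$. Then $t$ is bounded.*

**Proof.** The *support* of a vector is the set of summands in which it has a nonzero component. The supports of the moved vectors have at most $n$ different sizes. If $\mathbf O_p(K)>1$, then every nonzero vector is moved, and so $t\le n$. We can thus assume that the Fitting subgroup $F$ of $K$ is a $p'$-group.

An element that centralizes all chief factors of $K$ within $F$ lies in $F$. By Hypothesis 5.1, therefore, $K/F$ has a normal Sylow $p$-subgroup. Let $P\in{\rm Syl}_p(K)$ and $X=[F,P]$. Then $L=\mathbf O^{p'}(K)=XP$, and $X=[X,P]$ is a nontrivial nilpotent normal subgroup of $K$. In particular, $P$ has no nontrivial fixed points on $X/X'$.

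The group $K$ is transitive on the summands. Hence $t=au$, where $L$ has $u$ orbits on them, each of size $a$. We bound $a$ and $u$ separately.

Let $\Delta$ be one of these orbits. Call a subset of $\Delta$ moved if it is invariant under no Sylow $p$-subgroup. A vector with moved support is moved, and so the moved subsets have at most $n$ different sizes. If $p$ divides $a$, then $p$ divides the size of each orbit of a Sylow $p$-subgroup on $\Delta$. Every subset of size prime to $p$ is then moved, and $a\le2n$.

Suppose that $a>1$ is prime to $p$. Then $P$ fixes some $\delta\in\Delta$, and $X$ is transitive on $\Delta$. Since $X$ is nilpotent, the subgroup $T=X_\delta X'$ is proper in $X$, and it is normal in $L$. Call the orbits of $T$ on $\Delta$ *cells*. There are $m=|X:T|>1$ cells, each of size $b=a/m$. The action of $P$ on the cells is its action on $X/T$, and so each Sylow $p$-subgroup fixes exactly one cell.

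A set consisting of one point from one cell and $j$ points from another, where $2\le j\le b$, is therefore moved. This gives $b\le n+1$.

To bound $m$, note that the Sylow $p$-subgroups induce at most $m$ different groups on the cells. A set of $k$ cells that is invariant under one of them consists of at most $k/2$ nontrivial orbits, together perhaps with the fixed cell. There are thus at most $2m^{1+k/2}$ such sets. If $m$ is large enough in terms of $n$, this is less than $\binom mk$ for all $k$ with $3\le k\le n+3$. We would then have moved subsets of $n+1$ different sizes. Hence $m$ is bounded, and so is $a$.

Now let $U_1,\ldots,U_u$ be the sums of the summands in the various $L$-orbits. These are $L$-submodules, and $K$ permutes them transitively. We can suppose that $k=u-n$ is positive, and we set $U=U_1\oplus\cdots\oplus U_k$. If $U$ contained a moved vector, we could add to it nonzero vectors from $U_{k+1},\ldots,U_u$, one at a time. This would give moved vectors with supports of $n+1$ different sizes. Thus no vector of $U$ is moved.

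By decomposing each of $U_1,\ldots,U_k$, write $U$ as a direct sum of irreducible $L$-modules $Y_i$. Let $Z_i$ be the group induced by $X$ on $Y_i$. It is nontrivial because $\mathbf C_V(X)=0$. Theorem 3.2 applies to $Y_i$, and case (b) is impossible since $X$ is nilpotent. Therefore $Z_i$ is cyclic. Its subgroups are normal in the irreducible group induced by $L$, and so $Z_i$ acts semiregularly on the nonzero vectors of $Y_i$. Moreover, $X'$ is trivial on $U_1$, and hence on every $U_j$. Thus $X$ is abelian.

We claim that $X$ induces the full direct product of the groups $Z_i$ on $U$. Choose nonzero $P$-fixed vectors $y_i\in Y_i$, and let $x_i\in X$ be arbitrary. The vector $\sum y_ix_i$ is fixed by $P^x$ for some $x\in X$, and so $P$ fixes each vector $y_ix_ix^{-1}$. By semiregularity, $P$ centralizes the image of $x_ix^{-1}$ in $Z_i$, and this image is therefore trivial. Thus $x$ acts on each $Y_i$ as $x_i$ does, and the claim is proved.

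No nonprincipal irreducible character of $X$ is $P$-invariant. Each of them therefore lies under an irreducible character of $K$ of degree divisible by $p$, and so they form at most $n$ orbits under $K$. By Brauer's permutation lemma, $K$ has at most $n$ orbits on the nonidentity elements of $X$.

For each $j$ with $0\le j<k$, the claim provides a nonidentity element of $X$ that is trivial on exactly $j$ of $U_1,\ldots,U_k$. The number of all the modules $U_1,\ldots,U_u$ on which this element is trivial lies between $j$ and $j+n$, and that number is constant on $K$-orbits. Each orbit thus accounts for at most $n+1$ values of $j$. We conclude that $k\le n(n+1)$, and so $u$ is bounded. ∎

We shall use the following standard fact about a solvable primitive linear group of degree $d$ over a field of prime order: it has a cyclic normal subgroup of index at most $d^7$. (By the structure theory in **[10]** or Chapter I of **[7]**, the index is at most $fe^2|S|$. Here $fe$ divides $d$, and $S$ is a solvable group acting faithfully and completely reducibly on a module of order $e^2$. The Pálfy–Wolf theorem, Theorem 3.5 of **[7]**, gives $|S|\le e^{9/2}$.)

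**(5.3) THEOREM.** *Under Hypothesis 5.1, the order of $K$ is bounded.*

**Proof.** Let $d$ be the dimension of $V$ over its prime field. Choose a decomposition as in Lemma 5.2 with $t$ as large as possible. Then $t$ is bounded, and the stabilizer $K_1$ of $V_1$ acts primitively on $V_1$. Hence $K_1$ has a normal subgroup $B$ of index at most $d^7$ that induces a cyclic group on $V_1$.

Let $A$ be the intersection of the conjugates of $B$ in $K$, of which there are at most $t$. Then $|K:A|\le(td^7)^t$. Also, $A$ induces a cyclic group on each $V_i$, and so it is abelian and can be generated by $t$ elements. Lemma 4.1 now yields
$$|K|\le\alpha d^{\beta},$$
where $\alpha$ and $\beta$ depend only on $n$. It remains to bound $d$.

The nontrivial normal subgroup $\mathbf O^{p'}(K)$ fixes no nonzero vector, and it can be generated by at most $\log_2|K|$ Sylow $p$-subgroups. For $P\in{\rm Syl}_p(K)$, it follows that
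$$|V:\mathbf C_V(P)|\ge|V|^{1/\log_2|K|}\ge2^{\,d/\log_2(\alpha d^\beta)} .$$
If $d$ is large enough in terms of $n$, the right side exceeds $2\alpha d^\beta\ge2|K|$. The Sylow $p$-subgroups then together fix at most half of the vectors. The remaining vectors lie in at most $n$ orbits, and so
$$2^d\le|V|\le2n|K|\le2n\alpha d^\beta .$$
This too fails for large $d$, and hence $d$ is bounded. ∎

## 6. Chains of subgroups.

We can now prove the two remaining theorems of the introduction.

**Proof of Theorem C.** Write $n=n_p(G)$, and suppose that the first alternative fails. In a chief series of $G$, choose the highest factor $Y/Z$ of order prime to $p$ for which $K=G/\mathbf C_G(Y/Z)$ has no normal Sylow $p$-subgroup.

Since $K$ is a factor group of $G/Y$, its chief factors have the property required in Hypothesis 5.1, and $n_p(K)\le n$. The module $V={\rm Irr}(Y/Z)$ is faithful and irreducible for $K$. Each orbit on $V$ of size divisible by $p$ lies under an irreducible character of $G$ of degree divisible by $p$, and different orbits lie under different characters. Thus Hypothesis 5.1 holds.

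By Theorem 5.3, the order of $K$ is bounded in terms of $n$. Theorem 4.2, with $M=\mathbf C_G(Y/Z)$, now bounds $|G|$ in terms of $n$. ∎

**(6.1) LEMMA.** *Let $G$ be solvable, and suppose that $G/\mathbf C_G(V)$ has a normal Sylow $p$-subgroup for every chief factor $V$ of order prime to $p$. Then $c_p(G)\le n_p(G)$.*

**Proof.** We use induction on $|G|$, and we can assume that $G>1$. Let $V$ be a minimal normal subgroup, let $P\in{\rm Syl}_p(G)$, and consider a chain $\mathbf N_G(P)=H_0<\cdots<H_c=G$.

At each step, at least one of $H_iV$ and $H_i\cap V$ increases. Since $H_0V/V$ is a Sylow $p$-normalizer of $G/V$, the first increases at most $c_p(G/V)\le n_p(G/V)$ times. If $V$ is a $p$-group or is centralized by $P$, then $V\subseteq H_0$. The second then never increases, and we are done.

Otherwise, write $C=\mathbf C_G(V)$. By hypothesis $PC\triangleleft G$, and so $G=CH_0$ by the Frattini argument. Thus $H_0$ acts irreducibly on $V$, and $H_i\cap V$ increases at most once.

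Also, $PC/C$ is a nontrivial normal $p$-subgroup of $G/C$, and so it fixes no nonprincipal irreducible character of $V$. Every member of the nonempty set ${\rm Irr}(G|V)$ therefore has degree divisible by $p$. Hence $c\le n_p(G/V)+1\le n_p(G)$. ∎

**Proof of Theorem B.** If $c_p(G)>n_p(G)$, then Lemma 6.1 shows that the first alternative of Theorem C fails. Thus $|G|\le f(n_p(G))$, where $f$ is the bound supplied by that theorem. Since $c_p(G)\le\log_2|G|$, every solvable group with $n_p(G)=n$ satisfies
$$c_p(G)\le\max\{n,\ \log_2f(n)\}. \qquad ∎$$
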